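\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gap}{\operatorname{gap}}

\begin{document}
\title{Maximum Weight Matching in a Single Run:\\ Max-Product Belief Propagation without LP Tightness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing guarantees for one run of max-product Belief Propagation (BP) on the Maximum Weight Matching (MWM) problem assume that a Linear Programming (LP) relaxation is tight. No LP of polynomial size is tight for all weights, and the best known BP method for general graphs uses $O(n^2)$ runs on a changing model. We show that one run on a fixed model suffices. For every graph on $n$ vertices, we add polynomially many redundant variables and constraints to the standard Graphical Model (GM) of MWM. The constraints do not depend on the weights, and the distribution is unchanged. On the new GM, unmodified BP converges to the Maximum A Posteriori (MAP) assignment for \emph{every} real weight vector with a unique optimum. It needs $O(\log n\cdot\log(nW/\gamma))$ iterations, where $W$ is the largest absolute weight and $\gamma$ is the gap between the two best matchings. The earlier bounds for BP grow at least linearly in $W/\gamma$, even on bipartite graphs. The proof shows that BP can run a recurrent piecewise linear computation exactly, and gives such a computation that repeatedly finds blossoms and uses them to enlarge the relative gap.
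\end{abstract}

\section{Introduction}

Max-product Belief Propagation (BP) is a message-passing heuristic for finding the Maximum A Posteriori (MAP) assignment of a Graphical Model (GM). Its messages follow one local rule and can all be updated at once, which makes it attractive for parallel computation. BP is exact on trees. On GMs with loops it is known to be correct for several combinatorial problems, including bipartite matching \cite{BSS}, matching and $b$-matching in general graphs \cite{SMW,BBCZ}, and minimum-cost flow \cite{GSW}; see \cite{PS} for a common framework. These results require a tight Linear Programming (LP) relaxation. Their bounds on the number of iterations grow at least linearly in $W/\gamma$, the ratio of the largest weight to the gap between the two best solutions.

Maximum Weight Matching (MWM) in general graphs is solvable in polynomial time \cite{Edm}, but its natural relaxation is not tight. On the standard GM, BP fails when the relaxation does \cite{SMW}. Ahn, Chertkov, Gelfand, Park and Shin \cite{ACGPS} proposed to repair BP by transforming the model while preserving its MAP assignment. Their transformation makes BP correct whenever a given family of edge-disjoint odd cycles makes the LP tight. They chose the cycles heuristically and asked for a provably efficient, distributed way of closing the remaining gap.

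The strongest answer we know in terms of BP is Blossom-BP \cite{APCS}. It handles every graph with $O(n^2)$ runs of BP, between which an outside procedure contracts or expands blossoms. The related cutting-plane method of \cite{CVV} solves $O(n\log n)$ LPs. Arguments based on tightness cannot reduce this to one fixed model, because every LP formulation of the matching polytope has exponential size \cite{Rot}. Tightness itself is described in \cite{APCS} as an unavoidable condition for guarantees on BP.

In this paper we remove that condition. For every graph we construct one GM of polynomial size that contains the standard GM and defines the same distribution. For all real weights with a unique optimum, ordinary BP on this GM finds the MAP assignment within
\[
O\bigl(\log n\cdot\log(nW/\gamma)\bigr)
\]
iterations. For polynomially bounded integer weights this is $O(\log^2 n)$. The LP relaxation of the new GM is exactly as loose as the standard one, so BP solves instances on which its own relaxation fails.

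The proof has three parts. First, clauses with two antecedents pass a pulse of BP messages forward and absorb its reflection. This lets BP run any recurrent rectified linear network exactly. Second, we design a network that changes the weights so that the optimum is preserved and the relative gap is multiplied by $n$. It does so by capping an optimal blossom dual of the rounded weights. Rounding is discontinuous and BP is continuous, so the network interpolates between several roundings, in a way that preserves arbitrarily small gaps. Third, small feedback gadgets store the answer and then switch the network off.

Several ingredients come from earlier work. We recover blossoms from optimal values as in Cygan, Gabow and Sankowski \cite{CGS}, and compute those values by the parallel algorithm of Mulmuley, Vazirani and Vazirani \cite{MVV}. Reducing weights through duals is the principle behind scaling algorithms \cite{GT}; Orlin and Stein \cite{OS} used scaling in parallel for the bipartite case. The interpolation uses the Union Jack triangulation \cite{Todd}. The translation between max-affine programs and rectified linear networks is standard \cite{HS}.

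The result concerns what graphical transformations can achieve, and the construction is not practical. The new GM is large, it is not laid out along the edges of the input graph, and its messages in effect execute a matching algorithm. The analysis uses synchronous updates, uniform initial messages and exact arithmetic.

\subsection{Organization}

Section \ref{sec:pre} fixes the standard GM, the BP algorithm and our notion of a network. Section \ref{sec:gt} states the main theorem, describes the transformation and proves the theorem from one lemma about networks. Section \ref{sec:amp} proves that lemma. Section \ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:pre}

We write $a_+=\max(a,0)$, and $\|\cdot\|$ is the maximum norm.

\subsection{Graphical Model for Matchings}

All our GMs have binary variables and the form
\[
\Pr[Y=y]~\propto~\prod_i\psi_i(y_i)\prod_{\alpha\in F}\psi_\alpha(y_\alpha),
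\qquad \psi_i(0)=1,\quad \psi_i(1)=e^{\theta_i}.
\]
Here $\theta_i\in[-\infty,\infty)$ is the \emph{weight} of variable $i$. Each factor $\psi_\alpha$ is the indicator of a constraint on two or more variables. An assignment is \emph{valid} if it has positive probability.

Let $G=(V,E)$ be a simple graph with $n$ vertices and at least one edge, and let $w\in\mathbb R^E$. The standard model, called M-GM below, has a variable $x_e$ of weight $w_e$ for each edge. For each vertex $v$ of degree at least two it has the constraint $\sum_{e\in\delta(v)}x_e\le1$, where $\delta(v)$ is the set of edges at $v$. Its valid assignments are the matchings of $G$.

We assume that the MWM $M^*$ is unique and denote its indicator vector by $x^*$. Put
\[
W=\|w\|,\qquad \gamma=w(M^*)-\max_{M\ne M^*}w(M)>0 .
\]
Removing an edge from $M^*$, or adding one if $M^*$ is empty, shows that $\gamma\le W$.

\subsection{Max-Product Belief Propagation}

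BP starts with all messages equal to $1$ and iterates
\[
m^{t+1}_{\alpha\to i}(c)=\max_{y_\alpha:\,y_i=c}\psi_\alpha(y_\alpha)\prod_{j\in\alpha\setminus i}m^t_{j\to\alpha}(y_j),
\qquad
m^{t+1}_{i\to\alpha}(c)=\psi_i(c)\prod_{\beta\ni i,\ \beta\ne\alpha}m^t_{\beta\to i}(c).
\]
The estimate $y_i^{\rm BP}(t)$ is the value $c$ that maximizes $\psi_i(c)\prod_{\alpha\ni i}m^t_{\alpha\to i}(c)$. It is undecided in case of a tie. This is the algorithm studied in \cite{SMW,ACGPS}.

We represent a message $m$ by $\log(m(1)/m(0))$. In our models the all-zero assignment is valid, so this number lies in $[-\infty,\infty)$. Also, no single factor forces the value of a variable, so a factor that receives only zeros sends only zeros. It follows by induction that the factor messages agree at times $2k$ and $2k+1$, and the variable messages agree at times $2k+1$ and $2k+2$. We call these the messages of \emph{round} $k$ and write them as $a^k_{\alpha\to i}$ and $b^k_{i\to\alpha}$. Then $a^0=0$,
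\[
b^k_{i\to\alpha}=\theta_i+\sum_{\beta\ni i,\ \beta\ne\alpha}a^k_{\beta\to i},
\]
and $a^{k+1}$ is computed by the factors from $b^k$. The \emph{belief} of $i$ in round $k$ is $\theta_i+\sum_{\alpha\ni i}a^k_{\alpha\to i}$. Its sign gives the estimate at times $2k$ and $2k+1$.

\subsection{Cyclic Networks}

A \emph{cyclic network} of \emph{length} $L\ge3$ consists of neurons arranged in levels $0,\dots,L$. Each neuron $z$ has disjoint sets $A(z)$ and $B(z)$ of neurons in the preceding level. The level preceding level $0$ is level $L-1$, and the neurons of level $L$ are the \emph{outputs}. In \emph{period} $j=0,1,\dots$ a neuron of positive level has the value
\[
\val_j(z)=\Bigl(\sum_{y\in A(z)}\val_j(y)-\sum_{y\in B(z)}\val_j(y)\Bigr)_+ .
\]
For level $0$ and $j\ge1$ the same formula holds with $\val_{j-1}$ on the right. Level $0$ contains two designated neurons $(e,+)$ and $(e,-)$ for each $e\in E$. They start with $\val_0(e,\pm)=(\pm w_e)_+$, and the rest of level $0$ starts with value $0$.

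\section{Graphical Transformation for Belief Propagation without Tightness}\label{sec:gt}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every graph $G$ on $n$ vertices, one can add $n^{O(1)}$ variables and factors to M-GM and obtain a model M-GM$'$ with these properties.
\begin{itemize}
\item[(a)] The added factors have at most three variables and do not depend on $w$. Each added variable has weight $0$, $-\infty$, or $\pm w_e$ for a fixed edge $e$ and a fixed sign.
\item[(b)] Every matching $x$ extends to exactly one valid assignment $y(x)$ of M-GM$'$, and $y(x)$ has the same probability as $x$ has in M-GM.
\item[(c)] For every $w\in\mathbb R^E$ with a unique MWM, BP on M-GM$'$ satisfies
\[
y^{\rm BP}(t)=y(x^*)\qquad\text{for all }t\ge C\log n\cdot\log(nW/\gamma).
\]
\end{itemize}
Given $G$ alone, a randomized polynomial-time algorithm outputs such a model with probability at least $1-2^{-n}$. A deterministic polynomial-time algorithm outputs a model satisfying (a)--(c) with $C\log n$ replaced by $n^{O(1)}$.
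\end{theorem}

The random choices are made once, and the resulting model works for all weights. For integer weights, uniqueness can be arranged with high probability by the Isolation Lemma \cite{MVV}, which multiplies $W$ by $n^{O(1)}$. The bound then reads $O(\log n\cdot\log(nW))$.

\subsection{Main Lemma for Theorem \ref{thm:main}}

\begin{lemma}\label{lem:net}
For every $G$ there is a cyclic network with $n^{O(1)}$ neurons, length $L=O(\log^2n)$, and outputs $\eta$ and $\eta_e^+,\eta_e^-$ $(e\in E)$, with the following property. For every $w$ with a unique MWM there is an integer $0\le J\le1+\log_n(W/\gamma)$ such that:
\begin{itemize}
\item[(i)] $\val_j(\eta)=0$ for $j<J$, and $\val_J(\eta)>0$;
\item[(ii)] $\val_j(\eta_e^+)=x_e^*\val_j(\eta)$ and $\val_j(\eta_e^-)=(1-x_e^*)\val_j(\eta)$ for all $j$ and $e$;
\item[(iii)] $\max\{\val_J(\eta),\val_{J+1}(\eta)\}\ge\gamma/(6n)$;
\item[(iv)] every neuron has value $0$ in all periods $j\ge J+2$.
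\end{itemize}
The network can be built in randomized polynomial time with failure probability at most $2^{-n}$. With $L=n^{O(1)}$, it can be built in deterministic polynomial time.
\end{lemma}

The proof is in Section \ref{sec:amp}. We now turn this network into a GM.

\subsection{The New Model}

First attach a \emph{chain} to each output. A chain starts with the output itself, and each later neuron copies its predecessor. The chains of $\eta_e^\pm$ occupy levels $L,L+1,L+2$. The chain of $\eta$ occupies levels $L,\dots,3L+2$. Then add the following to M-GM. Weights that are not specified are $0$.

\begin{enumerate}
\item \emph{Neurons.} Each neuron $y$ gets two variables $y,y'$, its \emph{twins}. An \emph{arc} from $y$ to a variable $v$ is the constraint $y\wedge y'\Rightarrow v$ (sign $+1$) or $y\wedge y'\Rightarrow\neg v$ (sign $-1$). For $y\in A(z)$, add arcs of sign $+1$ from $y$ to both twins of $z$. For $y\in B(z)$, add arcs of sign $-1$ in the same way.

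\item \emph{Inputs.} Add a variable $\tau$ of weight $-\infty$. For each designated neuron $(e,\pm)$, add a variable $\iota$ of weight $\pm w_e$, the constraint $\iota\Rightarrow\tau$, and the constraints $\iota\Rightarrow v$ for both twins $v$ of that neuron.

\item \emph{Latches.} Let $T(u,u',v)$ be the constraint ``if $u=u'$, then $v=u$''. A \emph{latch} on a set $D$ of $d$ variables has a new variable $h$, its \emph{hub}, and two kinds of petals:
\begin{itemize}
\item $4d$ \emph{plain petals}, each with two new variables $u,u'$ and constraints $h=u$, $u=u'$, $u'=h$;
\item for each $v\in D$, a \emph{special petal} with two new variables $u,u'$ and constraints $h=u$, $h=u'$, $T(u,u',v)$.
\end{itemize}
For each edge $e$, add a latch on $\{x_e\}$ with hub $h_e$. Add arcs of sign $+1$ to $h_e$ from the three neurons in the chain of $\eta_e^+$, and arcs of sign $-1$ from the three in the chain of $\eta_e^-$.

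Finally, add one latch with hub $h_0$ on the set consisting of $\tau$ and all twins. Add arcs of sign $-1$ to $h_0$ from the last three neurons in the chain of $\eta$.
\end{enumerate}

This is M-GM$'$. Its factors compute messages by the rules below, in which $b$ denotes incoming and $a$ outgoing messages. An equality factor passes each message to its other variable unchanged. Direct maximization gives the rest:
\begin{align}
&\text{vertex factor:}&& a_e=-\Bigl(\max_{f\in\delta(v)\setminus e}b_f\Bigr)_+;\label{eq:vertex}\\
&y\Rightarrow v:&& a_v=(b_y)_+,\qquad a_y=\min(0,b_v);\label{eq:imp}\\
&\text{arc of sign }s:&& a_v=s\min(b_y,b_{y'})_+,\qquad a_y=-\min(b_{y'},-sb_v)_+;\label{eq:arc}\\
&T,\text{ if }sb_u,sb_{u'}\ge0:&& sa_v=\min(sb_u,sb_{u'}),\qquad sa_u=-\min(sb_{u'},-sb_v)_+.\label{eq:T}
\end{align}
In \eqref{eq:T}, $s$ may be either sign. The rules for $a_{y'}$ and $a_{u'}$ are symmetric to those for $a_y$ and $a_u$.

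On an arc, we call $a_v$ the \emph{forward} message and $a_y,a_{y'}$ the \emph{backward} messages. A message from an input factor $\iota\Rightarrow v$ to a twin $v$ also counts as forward. The key feature of \eqref{eq:arc} is that a backward message is never positive, and it vanishes unless the other twin has just sent a positive message.

\subsection{Pulses and Latches}

Say that a neuron of level $\ell$ is \emph{scheduled} in the rounds $1+jL+\ell$, for $j\ge0$.

\begin{lemma}\label{lem:pulse}
Suppose that the latch of $h_0$ sends $0$ to every twin in all rounds up to $K$. Let $k\le K$, and let $z$ be a neuron of level $\ell$. The message sent in round $k$ by a twin of $z$ to an arc leaving $z$ has positive part $\val_j(z)$ if $k=1+jL+\ell$ with $j\ge0$. In all other rounds its positive part is $0$.
\end{lemma}

\begin{proof}
An input variable $\iota$ sends its weight to all its factors in round $0$. From round $1$ on, it receives $-\infty$ from the factor $\iota\Rightarrow\tau$. By \eqref{eq:imp}, the twins of $(e,\pm)$ therefore receive $(\pm w_e)_+$ from $\iota$ in round $1$, and $0$ in every other round.

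We use induction on $k$. In round $0$ all twins send $0$. Let $k\ge1$. If $z$ is not scheduled in round $k$, then its predecessors were not scheduled in round $k-1$. Its twins receive forward messages equal to $0$ and backward messages that are at most $0$. Hence they send no positive message.

Now let $k=1+jL+\ell$. Then $z$ was not scheduled in round $k-1$, so the backward messages to its twins vanish by \eqref{eq:arc}. If $k=1$, the only nonzero forward messages come from the inputs, and they give $\val_0(z)$. Otherwise, by induction and \eqref{eq:arc}, each arc into a twin of $z$ delivers the value of its source, multiplied by its sign. The sum of these messages has positive part $\val_j(z)$.
\end{proof}

The next lemma says that a latch amplifies what is fed to its hub, whatever the variables in $D$ send to it. The \emph{seed} $I_k$ of a latch is the sum of the messages that its hub receives from arcs in round $k$.

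\begin{lemma}\label{lem:latch}
Suppose that $sI_k\ge0$ for all $k$, with a fixed $s\in\{1,-1\}$. Then there are numbers $r_k\ge0$ with $r_0=r_1=r_2=0$ and
\[
r_{k+3}\ge3r_k+sI_k
\]
for which the following hold.
\begin{itemize}
\item[(a)] In round $k$, each $v\in D$ receives from the latch a message $a$ with $r_{k+1}\le sa\le2r_{k+1}$.
\item[(b)] If $I_k=0$ for all $k<k_0$, then $r_k=0$ for all $k<k_0+3$.
\item[(c)] In round $k\ge1$, the belief of any variable of the latch, multiplied by $s$, is at least
\[
\min(r_{k+2},r_{k+3})-\max_{v\in D}\bigl(-s\,b^{k-1}_{v\to T}\bigr)_+ .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Multiply all messages by $s$. The hub lies in $8d$ equality factors of plain petals. By symmetry they all send it the same message in round $k$, which we call $r_k$. It also lies in $2d$ equality factors of special petals, whose messages we call $g_{i,k}$. A message sent by the hub into a plain petal returns unchanged three rounds later through the other side. A message sent into a special petal reaches $v$ and the other side of $T$ after two rounds, and affects the hub after three. All messages from petals to the hub vanish in rounds $0,1,2$.

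We claim that $r_k\ge0$ and $-2r_k\le g_{i,k}\le0$. Assume this for $k$. Then
\[
r_{k+3}=(8d-1)r_k+\sum_i g_{i,k}+sI_k\ \ge\ (4d-1)r_k+sI_k\ \ge\ 3r_k+sI_k .
\]
The message that the hub sends in round $k$ to the special factor $i$ is $r_{k+3}+r_k-g_{i,k}$. It lies in
\[
[r_{k+3},\,r_{k+3}+3r_k]\subseteq[r_{k+3},\,2r_{k+3}].
\]
By \eqref{eq:T}, $v$ receives a message in this range in round $k+2$, and the hub gets back messages in $[-2r_{k+3},0]$ in round $k+3$. This proves the claim and (a). Part (b) follows from $r_{k+3}\le(8d-1)r_k+sI_k$.

For (c), the belief of the hub is $r_{k+3}+r_k$. A petal variable receives at least $r_{k+2}$ from the side of the hub. Its other incoming message is $r_{k+1}\ge0$ in a plain petal. In a special petal it is at least $-(-sb^{k-1}_{v\to T})_+$, by \eqref{eq:T}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Part (a) and the size bound are clear from the construction.

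For (b), consider a valid assignment. It has $\tau=0$, so all input variables are $0$. All variables of a latch are equal to its hub, so $T$ forces every $v\in D$ to equal the hub too. Hence $h_0=\tau=0$, all twins are $0$, and $h_e=x_e$. Conversely, these values satisfy all added constraints for every matching $x$, because each implication has a false antecedent. Every added variable of nonzero weight is $0$. This proves (b).

For (c), take $J$ from Lemma \ref{lem:net} and put $k_0=2+(J+3)L$.

\medskip\noindent\textbf{The computation.}
All arcs into $h_0$ have sign $-1$, so Lemma \ref{lem:latch} applies to that latch with $s=-1$. In particular it never sends a positive message to a twin.

Its first nonzero seed cannot occur in a round $k<k_0$. Otherwise its messages to the twins would vanish up to round $k+1$, so Lemma \ref{lem:pulse} would apply. But by that lemma and Lemma \ref{lem:net}(i), the chain of $\eta$ delivers nothing to $h_0$ before round $k_0$. Thus the latch sends $0$ to all twins up to round $k_0+1$, and Lemma \ref{lem:pulse} holds with $K=k_0+1$. This has two consequences.
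\begin{itemize}
\item In each of the rounds $k_0,k_0+1,k_0+2$, the seed of $h_0$ is negative.
\item Let $s_e=2x_e^*-1$. Up to round $k_0+2$, every seed $I_k$ of $h_e$ satisfies $s_eI_k\ge0$. Moreover $s_eI_k\ge\gamma/(6n)$ in three consecutive rounds, the last of which is at most $4+(J+2)L<k_0$. Here we used Lemma \ref{lem:net}(ii) and (iii).
\end{itemize}

\noindent\textbf{The network stops.}
Call a neuron \emph{silent} in a round if its twins send no positive message to the arcs leaving it. Backward messages and messages from the latch of $h_0$ are never positive. So, after round $1$, a neuron is silent whenever all its predecessors were silent in the previous round.

A neuron of level at most $L+2$ that is scheduled in round $k_0+1$ is in a period $j\ge J+2$. By Lemmas \ref{lem:pulse} and \ref{lem:net}(iv), all neurons of these levels are silent in round $k_0+1$. Their predecessors belong to the same levels, so they stay silent forever. The rest of the chain of $\eta$ then falls silent one level per round. Hence all forward messages vanish from round $k_0+2L+5$ on. Also, $h_e$ gets no nonzero seed after round $k_0+2$, so $s_eI_k\ge0$ holds for all $k$.

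For the latch of $h_0$, the three negative seeds give $r_k>0$ for all $k\ge k_0+3$. Once the forward messages vanish, every twin has a negative belief by Lemma \ref{lem:latch}(a), and it sends a nonpositive message to the latch. The variable $\tau$ always sends $-\infty$. By Lemma \ref{lem:latch}(c), all variables of this latch then have negative beliefs. The beliefs of $\tau$ and of the inputs are $-\infty$ from round $1$ on. So all these variables have the correct estimate $0$ from round $k_0+2L+6$ on.

\medskip\noindent\textbf{The edge variables.}
Apply Lemma \ref{lem:latch} to the latch of $h_e$ with $s=s_e$. The three large seeds give $r_k\ge\gamma/(6n)$ for all $k\ge k_0+2$. Since $r_{k+3}\ge3r_k$, we have $r_k>3W$ for all $k\ge k_1$, where $k_1=k_0+O(\log(nW/\gamma))$.

Vertex factors never send positive messages, by \eqref{eq:vertex}. If $e\notin M^*$, its latch does not either. Hence $x_e$ sends at most $W$ to each of its factors, and its belief is at most $W-r_{k+1}$.

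If $e\in M^*$, all adjacent edges lie outside $M^*$. By the previous paragraph and \eqref{eq:vertex}, each vertex factor sends $x_e$ at least $-W$. Hence $x_e$ sends at least $-3W$ to its latch, and its belief is at least $r_{k+1}-3W$.

In both cases the estimate of $x_e$ is correct for $k\ge k_1$. By Lemma \ref{lem:latch}(c), so are the estimates of all variables in its latch.

Thus every estimate is correct in all rounds after
\[
O\bigl(L\,(1+\log_n(W/\gamma))+\log(nW/\gamma)\bigr).
\]
For $L=O(\log^2n)$ this is $O(\log n\cdot\log(nW/\gamma))$. The claims about constructing the model follow from the corresponding claims in Lemma \ref{lem:net}. \qed

\medskip
The transformation does not tighten the usual LP relaxation, in which each factor carries a distribution on its satisfying assignments and marginals must agree. In that LP the inputs are still forced to $0$, so the objective is $w\cdot x$. Any fractional matching $x$ extends to a feasible point as follows. Give all variables of the edge latches marginal $1/2$, give all other added variables marginal $0$, and let the factors $T$ of the edge latches choose $u\ne u'$. So the relaxations of M-GM and M-GM$'$ have the same value. On a triangle with weights $3,2,2$, for example, that value is $7/2$, while BP on M-GM$'$ finds the matching of weight $3$.

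\section{Gap Amplification using Blossoms}\label{sec:amp}

This section proves Lemma \ref{lem:net}. Add $n+1$ new vertices to $V$, and let $\bar E$ be the set of all pairs of the resulting $2n+1$ vertices. Let $\mathcal M$ be the set of matchings in $\bar E$ with $n$ edges. Each $M\in\mathcal M$ misses exactly one vertex $v(M)$.

The sets $M\cap E$ with $M\in\mathcal M$ are exactly the matchings of $G$. Indeed, a matching of $G$ can be completed by matching its exposed vertices to new vertices, and pairing all but one of the remaining new vertices. For $c\in\mathbb R^{\bar E}$ put
\[
\gap_c(M)=\max_{M'\in\mathcal M}c(M')-c(M).
\]
We use the parameters
\[
R=14n(n+1),\qquad Q=7nR,\qquad \mathcal P=\{-Q,\dots,Q\}^{\bar E}.
\]
Call $p\in\mathcal P$ \emph{decided} if all $M\in\mathcal M$ with $\gap_p(M)<5n$ have the same intersection with $E$. We denote that intersection by $M_p$.

\subsection{Compressing Integer Weights}

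The next lemma shrinks the weights by a factor of $7n$ without changing the small gaps.

\begin{lemma}\label{lem:compress}
There is a map $p\mapsto\bar p$ from $\mathcal P$ to $\mathbb Z^{\bar E}$ such that $\|\bar p\|\le R$ and
\begin{equation}\label{eq:compress}
\min\{\gap_{\bar p}(M),7n\}=\min\{\gap_p(M),7n\}\qquad\text{for all }M\in\mathcal M.
\end{equation}
There is a Boolean circuit of polynomial size and depth $O(\log^2n)$ that computes $\bar p$, tests whether $p$ is decided, and if so computes $M_p$. It can be built in randomized polynomial time with failure probability at most $2^{-n}$. Without the depth bound, it can be built in deterministic polynomial time.
\end{lemma}

We use the theorem of Cunningham and Marsh \cite{CM}. For integer edge weights $q$, it states that the maximum weight of a matching is the minimum of
\[
\sum_v y'_v+\sum_Sz'_S\lfloor|S|/2\rfloor
\quad\text{subject to}\quad
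y'_u+y'_v+\sum_{S\ni u,v}z'_S\ge q_{uv}\ \text{ for all edges }uv,
\]
over nonnegative $y'$ and $z'$, where $S$ ranges over odd vertex sets. Moreover, the minimum is attained by an integral solution in which $z'$ has laminar support.

\begin{proof}[Proof of Lemma \ref{lem:compress}]
Following \cite{CGS}, we read a dual solution from the values
\[
\varphi(v)=\max\{p(M):M\in\mathcal M,\ v(M)=v\}.
\]
Put $q_{uv}=p_{uv}+\varphi(u)+\varphi(v)+(2n+1)Q+1$. These are positive integers of polynomial size. There is a constant $\Lambda$ such that
\begin{equation}\label{eq:q}
q(M)=\Lambda+p(M)-\varphi(v(M))\qquad\text{for all }M\in\mathcal M.
\end{equation}
Since $q$ is positive on a complete graph, every matching of maximum $q$-weight lies in $\mathcal M$. By \eqref{eq:q}, the maximum is $\Lambda$, and every vertex is missed by some matching that attains it.

For an integer $t\ge1$, let $G_t$ be the graph of pairs $f$ with $q_f\ge t$. For a vertex set $S$ with $|S|\ge2$, let $z_S$ be the number of $t$ for which $S$ is a connected component of $G_t$. The support of $z$ is laminar. The vertices $u,v$ are connected in $G_t$ for all $t\le q_{uv}$, so
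\[
s_{uv}:=\sum_{S\ni u,v}z_S-q_{uv}\ \ge\ 0.
\]
Let $\ell_S(M)\ge0$ be $\lfloor|S|/2\rfloor$ minus the number of edges of $M$ inside $S$. With $U=\sum_Sz_S\lfloor|S|/2\rfloor$, we have
\begin{equation}\label{eq:U}
q(M)=U-\sum_Sz_S\ell_S(M)-s(M).
\end{equation}
In particular $U\ge\Lambda$.

To prove $U\le\Lambda$, take an optimal solution $(y',z')$ for $q$ as in the theorem of Cunningham and Marsh. Every vertex is missed by an optimal matching, so $y'=0$ by complementary slackness. Let $\mathcal L_t$ consist of the maximal sets $S$ in the support of $z'$ with $\sum_{S'\supseteq S}z'_{S'}\ge t$. These sets are disjoint, and every edge of $G_t$ lies inside one of them. So each component of $G_t$ with at least two vertices lies inside one of them too. Therefore
\[
\sum_{S\text{ a component of }G_t}\lfloor|S|/2\rfloor\ \le\ \sum_{S\in\mathcal L_t}\lfloor|S|/2\rfloor .
\]
A set $S$ belongs to $\mathcal L_t$ for exactly $z'_S$ values of $t$. Summing over $t$ gives $U\le\Lambda$, and thus $U=\Lambda$.

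Put $y_v=\max_u\varphi(u)-\varphi(v)\ge0$. By \eqref{eq:q} and \eqref{eq:U},
\begin{equation}\label{eq:gap}
\gap_p(M)=\sum_vy_v\bigl(1-|M\cap\delta(v)|\bigr)+\sum_Sz_S\ell_S(M)+\sum_{f\in M}s_f,
\end{equation}
where $\delta(v)$ now refers to $\bar E$. Replace each coefficient $y_v,z_S,s_f$ by its minimum with $7n$, and call the results $\bar y_v,\bar z_S,\bar s_f$. The right side of \eqref{eq:gap} becomes a function $g(M)$ that equals a constant minus $\bar p(M)$, where
\[
\bar p_{uv}=\bar y_u+\bar y_v+\sum_{S\ni u,v}\bar z_S-\bar s_{uv}.
\]
Every coefficient in \eqref{eq:gap} multiplies a nonnegative integer. If a coefficient that was changed multiplies a positive integer, then both $g(M)$ and $\gap_p(M)$ are at least $7n$. Otherwise they are equal. Since $g\ge0$ and $g$ vanishes at a $p$-optimal matching, $g=\gap_{\bar p}$. This proves \eqref{eq:compress}. At most $2n$ sets of the laminar family contain a given pair, so $\|\bar p\|\le(2n+2)\cdot7n=R$.

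It remains to build the circuit. The vector $p$ is decided if and only if, for each $e\in E$, the best $p$-weights of members of $\mathcal M$ with and without $e$ differ by at least $5n$. The signs of these differences give $M_p$. These best weights and the values $\varphi(v)$ come from polynomially many perfect matching problems with polynomially bounded weights.

For such a problem, the algorithm of \cite{MVV} is a randomized circuit of polynomial size and depth $O(\log^2n)$ that returns an optimal perfect matching with probability at least $1/2$. Run $O(n^3)$ independent copies and keep the best perfect matching returned. Since $|\mathcal P|=2^{O(n^2\log n)}$, a union bound as in \cite{Adl} shows that, with probability at least $1-2^{-n}$, one choice of the random bits works for every $p$. Fix these bits.

The components of the polynomially many graphs $G_t$ can be found in depth $O(\log^2n)$. The remaining steps count and add polynomially bounded integers, and fit in the same depth. For the deterministic construction, use a circuit for Edmonds' algorithm \cite{Edm} in place of \cite{MVV}.
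\end{proof}

\subsection{Interpolating between Roundings}

A \emph{real circuit} has real inputs, the constant $0$, and gates $+$, $-$ and $\max$ with two arguments. It can also form minima, absolute values and positive parts. It can multiply by a fixed integer of polynomial size in depth $O(\log n)$.

\begin{lemma}\label{lem:interp}
To each $c\in\mathbb R^{\bar E}$ one can associate numbers $\lambda_k\ge0$ and vectors $p_k\in\mathcal P$, for $0\le k\le|\bar E|$, such that, with $\sigma=\|c\|$,
\begin{equation}\label{eq:interp}
\sum_k\lambda_k=\sigma,\qquad \sum_k\lambda_kp_k=Qc,\qquad \|p_k-Qc/\sigma\|\le1\ \text{ if }\lambda_k>0.
\end{equation}
Moreover, let $\Gamma$ be an integer-valued function on $\mathcal P$ with $O(\log n)$ output bits, computed by a Boolean circuit of polynomial size and depth $\Delta$. Then $c\mapsto\sum_k\lambda_k\Gamma(p_k)$ is computed by a real circuit of polynomial size and depth $O(\Delta+\log^2n)$, which can be built in polynomial time from the Boolean circuit.
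\end{lemma}

\begin{proof}
For $c=0$ all quantities below vanish, so let $\sigma>0$. For $f\in\bar E$ and integers $|i|\le Q$, put
\[
\omega_{f,i}=\bigl(\sigma-|Qc_f-i\sigma|\bigr)_+ .
\]
This is positive only when $i$ is the floor or the ceiling of $Qc_f/\sigma$. So it is positive for at most one even and one odd $i$. Also $\sum_i\omega_{f,i}=\sigma$ and $\sum_ii\,\omega_{f,i}=Qc_f$.

Let $\alpha_f=\sum_{i\text{ even}}\omega_{f,i}$. Sort these numbers into $\beta_1\le\dots\le\beta_{|\bar E|}$ by a comparator network of depth $O(\log^2n)$ \cite{Bat}. Set $\beta_0=0$, $\beta_{|\bar E|+1}=\sigma$, and
\[
\lambda_k=\beta_{k+1}-\beta_k,\qquad \kappa_{f,k}=\min\{\lambda_k,(\alpha_f-\beta_k)_+\}.
\]
Since $\alpha_f$ is one of the $\beta$'s, we have $\kappa_{f,k}\in\{0,\lambda_k\}$ and $\sum_k\kappa_{f,k}=\alpha_f$.

Suppose that $\lambda_k>0$. If $\kappa_{f,k}=\lambda_k$, then $\alpha_f\ge\lambda_k$, and we let $(p_k)_f$ be the even $i$ with $\omega_{f,i}=\alpha_f$. Otherwise $\sigma-\alpha_f\ge\lambda_k$, and we let $(p_k)_f$ be the odd $i$ with $\omega_{f,i}=\sigma-\alpha_f$. For $\lambda_k=0$, choose $p_k$ arbitrarily. Then \eqref{eq:interp} holds, and
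\[
\lambda_k\cdot\mathbf 1[(p_k)_f=i]=
\begin{cases}
\min\{\kappa_{f,k},\,\omega_{f,i}\}&\text{if $i$ is even},\\
\min\{\lambda_k-\kappa_{f,k},\,\omega_{f,i}\}&\text{if $i$ is odd}.
\end{cases}
\]

Thus a real circuit computes the bits of a unary encoding of $p_k$, each multiplied by $\lambda_k$. On the two values $\{0,\lambda_k\}$, the operations $\min$, $\max$ and $\xi\mapsto\lambda_k-\xi$ act as AND, OR and NOT. So we can convert the encoding to binary and run the circuit for $\Gamma$ on these scaled bits. This gives the binary digits of the positive and negative parts of $\Gamma(p_k)$, multiplied by $\lambda_k$. Doubling and adding yields $\lambda_k\Gamma(p_k)$, and we sum over $k$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:net}}

With $\lambda_k$ and $p_k$ from Lemma \ref{lem:interp}, define
\[
\Phi(c)=\sum_{k:\ p_k\text{ not decided}}\lambda_k\bar p_k,
\qquad
\eta(c)=\sum_{k:\ p_k\text{ decided}}\lambda_k .
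\]
Let $\eta_e^+(c)$ and $\eta_e^-(c)$ be the parts of the second sum with $e\in M_{p_k}$ and $e\notin M_{p_k}$, respectively. By Lemmas \ref{lem:compress} and \ref{lem:interp}, these functions have a real circuit of polynomial size and depth $O(\log^2n)$, or of polynomial depth in the deterministic case.

Convert this circuit into levels of neurons. Represent a real number $\xi$ by two neurons with values $\xi_+$ and $(-\xi)_+$. A sum or difference takes one level. A maximum takes two, because $\max(\xi,\zeta)=\xi+(\zeta-\xi)_+$. Values are copied from level to level as needed, and an argument that is used twice in one gate is duplicated first. Let level $0$ represent $c$, and identify the neurons representing $\Phi(c)$ with level $0$. We obtain a cyclic network of the required size and length. In period $j$ it is evaluated at $c^j$, where $c^0$ is $w$ extended by zeros and $c^{j+1}=\Phi(c^j)$.

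To analyze this sequence, call $M\in\mathcal M$ \emph{good} if $M\cap E=M^*$, and \emph{bad} otherwise. Define
\[
\rho(c)=\max_{M\text{ good}}c(M)-\max_{M\text{ bad}}c(M),\qquad \mu(c)=Q\rho(c)/\|c\|\quad(c\ne0).
\]
Then $\rho(c^0)=\gamma$, and $\rho(c)\le2n\|c\|$ for all $c$.

\medskip\noindent\textbf{One step.}
Fix $c$ with $\rho(c)>0$. Write $\sigma=\|c\|$ and $\mu=\mu(c)$, and consider only indices $k$ with $\lambda_k>0$. Let $M^\circ$ be optimal for $c$; it is good. By \eqref{eq:interp}, the difference in weight between two members of $\mathcal M$ changes by at most $2n$ when $Qc/\sigma$ is replaced by $p_k$. Hence
\[
\gap_{p_k}(M^\circ)\le2n,\qquad |\rho(p_k)-\mu|\le2n.
\]
Two facts follow.
\begin{itemize}
\item If $p_k$ is decided, then $M_{p_k}=M^\circ\cap E=M^*$. Thus $\rho(p_k)\ge5n$ and $\mu\ge3n$.
\item If $\mu\ge7n$, then $\rho(p_k)\ge5n$ for every $k$, so every $p_k$ is decided.
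\end{itemize}
By \eqref{eq:compress} we have $\gap_{\bar p_k}(M^\circ)=\gap_{p_k}(M^\circ)$. Therefore, for every $M\in\mathcal M$,
\begin{equation}\label{eq:key}
\bar p_k(M^\circ)-\bar p_k(M)\ \ge\ \min\{5n,\ p_k(M^\circ)-p_k(M)\}.
\end{equation}

Let $M$ be bad, and put $\nu=Q(c(M^\circ)-c(M))/\sigma\ge\mu$. The numbers $p_k(M^\circ)-p_k(M)$ lie within $2n$ of $\nu$. Their average with weights $\lambda_k/\sigma$ is exactly $\nu$, by \eqref{eq:interp}. If $\nu\ge3n$, the right side of \eqref{eq:key} is at least $n$ for every $k$. If $\nu<3n$, the minimum in \eqref{eq:key} is its second term for every $k$, so its average is $\nu$.

\emph{Case 1: $\eta(c)=0$.} No $p_k$ is decided, so $\mu<7n$. Summing \eqref{eq:key} with weights $\lambda_k$ gives
\[
\rho(\Phi(c))\ge\sigma\min\{n,\mu\}\ge\sigma\mu/7.
\]
Also $\|\Phi(c)\|\le R\sigma$. Hence
\begin{equation}\label{eq:case1}
\rho(\Phi(c))\ge Q\rho(c)/7\ge\rho(c),\qquad \mu(\Phi(c))\ge\frac{Q\mu}{7R}=n\mu .
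\end{equation}

\emph{Case 2: $\eta(c)>0$.} Now $\mu\ge3n$, so $\nu\ge3n$ for every bad $M$. Let $\sigma'=\sigma-\eta(c)$. Summing \eqref{eq:key} over the undecided $p_k$ gives
\begin{equation}\label{eq:case2}
\rho(\Phi(c))\ge n\sigma',\qquad\|\Phi(c)\|\le R\sigma'.
\end{equation}
So either $\sigma'=0$ and $\Phi(c)=0$, or $\mu(\Phi(c))\ge nQ/R\ge7n$.

\medskip\noindent\textbf{The whole sequence.}
Let $J$ be the first index with $\eta(c^J)>0$. For $j<J$, Case 1 applies, and \eqref{eq:case1} gives
\[
7n>\mu(c^j)\ge n^jQ\gamma/W\ge7n\cdot n^j\gamma/W .
\]
So $J$ exists and $J\le1+\log_n(W/\gamma)$. This proves (i).

By Case 2, either $c^{J+1}=0$ or all roundings of $c^{J+1}$ are decided. In both cases $c^{J+2}=0$ and $\eta(c^{J+1})=\|c^{J+1}\|$. Every neuron has value $0$ at $c=0$, which proves (iv). Every nonzero $c^j$ has $\rho(c^j)>0$, so all its decided roundings have $M_{p_k}=M^*$. This proves (ii).

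Finally, let $\sigma=\|c^J\|$ and $\sigma'=\sigma-\eta(c^J)$. By \eqref{eq:case1} we have $\rho(c^J)\ge\gamma$, so $\sigma\ge\gamma/(2n)$. By \eqref{eq:case2},
\[
\eta(c^{J+1})=\|c^{J+1}\|\ge\frac{\rho(c^{J+1})}{2n}\ge\frac{\sigma'}2.
\]
One of $\sigma-\sigma'$ and $\sigma'/2$ is at least $\sigma/3\ge\gamma/(6n)$. This proves (iii) and completes the proof of Lemma \ref{lem:net}. \qed

\section{Conclusion}\label{sec:concl}

Redundant variables and constraints can make max-product BP solve MWM on every graph, in one run and on a model of polynomial size. The number of iterations is polylogarithmic in the size of the graph and logarithmic in the relative gap. The blossoms are found by the messages themselves, so no outside procedure is needed. In particular, the exponential lower bound for LP formulations of matching does not limit BP.

Our model reaches this guarantee by embedding a parallel matching algorithm, and it says nothing about the small models used in practice. Two questions remain. One is whether a transformation of nearly linear size, or one that follows the topology of $G$, can have the same guarantee. The other is whether a model with polylogarithmic convergence time can be built deterministically. Our construction uses randomness only to compute optimal perfect matchings under polynomially bounded weights, so a deterministic NC algorithm for that problem would suffice.

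\end{document}
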